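\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\title[A short proof of the Bar\'at--Thomassen conjecture for paths]
{A short proof that highly edge-connected graphs decompose into paths of any given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar\'at and Thomassen conjectured in 2006 that high edge-connectivity, together with the obvious divisibility condition, forces a graph to decompose into copies of a given tree. Botler, Mota, Oshiro and Wakabayashi settled the case of paths, with a quadratic bound for bipartite graphs. We give a short elementary proof of their theorem, with smaller bounds. For $\ell\geq 3$, a graph whose size is divisible by $\ell$ decomposes into paths of length $\ell$ if it is $40\ell$-edge-connected and has minimum degree at least $8\ell^2$. For bipartite graphs, both numbers can be halved.
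\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of subgraphs of a graph $G$ is a \emph{decomposition} of $G$ if each edge of $G$ lies in exactly one of them. It is an \emph{$H$-decomposition} if all its members are copies of $H$. Recognizing the graphs that have an $H$-decomposition is NP-complete for every connected $H$ with three or more edges~\cite{DT}, so one looks for sufficient conditions. For trees, Bar\'at and Thomassen~\cite{BT} suggested that edge-connectivity provides one.

\begin{conjecture}\label{conj:general}
Every tree $T$ has a constant $k_T$ such that all $k_T$-edge-connected graphs whose size is a multiple of $|E(T)|$ have a $T$-decomposition.
\end{conjecture}

Bar\'at and Gerbner~\cite{BG} and Thomassen~\cite{ThBi} reduced this statement to its bipartite case.

\begin{conjecture}\label{conj:bip}
Every tree $T$ has a constant $k'_T$ such that all $k'_T$-edge-connected bipartite graphs whose size is a multiple of $|E(T)|$ have a $T$-decomposition.
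\end{conjecture}

Let $P_\ell$ be the path with $\ell$ edges. After Thomassen had treated $\ell=3$ and the powers of two~\cite{Th3,Th4,Th2k}, Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW} proved both conjectures for every $P_\ell$. They obtained $k'_{P_\ell}\leq 4\ell^2+10\ell-4$ for odd $\ell$, and $k'_{P_\ell}\leq 26\ell+8r-8$ for even $\ell$, where $r=\max\{32(\ell-1),\ell(\ell+2)\}$. In the even case, $4r+12\ell-4$ suffices when the size is divisible by $2\ell$. Their proof relies on the theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} on modulo orientations, and on detachment, lifting and factor theorems.

A second proof, by Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT}, uses the Local Lemma and concentration inequalities. It shows that edge-connectivity $24$ suffices if the minimum degree is large enough in terms of $\ell$, and Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} lowered $24$ to $3$. The conjectures were proved for all trees by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}, building on work of Merker~\cite{Me}. Hasanvand~\cite{Ha22} then showed that linear edge-connectivity and exponential minimum degree are enough. None of these later results states a quadratic bound for paths.

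Here we give a short proof that, for every $\ell\geq3$,
\[
 k'_{P_\ell}\leq\max\{20\ell,\,4\ell^2\}
 \qquad\text{and}\qquad
 k_{P_\ell}\leq\max\{40\ell,\,8\ell^2\}.
\]
The first bound is below all three bounds of~\cite{BMOW}, and the quadratic terms are needed only for the minimum degree. One argument covers odd and even lengths, and bipartite and non-bipartite graphs. We use four textbook results without proof: Euler's theorem, K\H{o}nig's edge-colouring theorem, the integrality of flows, and the tree-packing theorem of Nash-Williams and Tutte.

The proof has three steps. We first find edge-disjoint trails of length $\ell$ in which every vertex occupies every inner position many times. We then change some of their end edges so that the unused edges form a single trail, which we cut into pieces of length $\ell$. Finally, we turn all the trails into paths, one position at a time.

Several ideas come from earlier work. Decomposing into trails and removing the self-intersections afterwards is the scheme of~\cite{Th3,BMOW} and, for trees, of~\cite{Me,BHLMT}. Our last step is a one-ended form of the Disentangling Lemma of~\cite{BMOW}, which is related to an argument of Kouider and Lonc~\cite{KL}. We prove it by a chain of rotations in the manner of Lov\'asz~\cite{Lo}. Building trails from a coloured balanced orientation, and repairing parities in order to cut up an Euler tour, both appear in~\cite{BHLT}. Spanning trees of small degree and paths of length two were used to control degrees in~\cite{Th3,Th4,Me}. The saving comes from asking only for lower bounds on how often a vertex occupies a position. Rounding a flow gives these bounds, so we need neither degrees divisible by $\ell$ nor a probabilistic argument.

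Section~\ref{sec:aux} fixes the notation and collects known facts. Section~\ref{sec:rotation} converts trails into paths, Section~\ref{sec:trails} constructs the trails, and Section~\ref{sec:main} deduces the main result, Theorem~\ref{thm:main}. Figure~\ref{fig:outline} displays the dependencies.

\begin{figure}[h]
\centering
\begin{tikzpicture}[box/.style={draw,thick,align=center,font=\small,minimum width=3.3cm}]
\node[box] (m) at (0,3.4) {Theorem~\ref{thm:main}\\Path decomposition};
\node[box] (a) at (-5.7,1.7) {Lemma~\ref{lem:rotation}\\Rotation Lemma};
\node[box] (b) at (-1.9,1.7) {Lemma~\ref{lem:packing}\\Initial packing};
\node[box] (c) at (1.9,1.7) {Lemma~\ref{lem:complete}\\Completion};
\node[box] (d) at (5.7,1.7) {Results~\ref{lem:bip}--\ref{thm:low}\\Spanning trees};
\node[box] (e) at (-5.7,0) {Lemma~\ref{lem:absorb}\\Absorbing an edge};
\node[box] (f) at (-1.9,0) {Results~\ref{lem:colour}, \ref{thm:flow}\\Colourings, flows};
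\node[box] (g) at (1.9,0) {Lemma~\ref{lem:closed}\\Closed trails};
\foreach \x/\y in {a/m,b/m,c/m,d/m,e/a,f/b,g/c} \draw[->,thick] (\x.north) -- (\y);
\end{tikzpicture}
\caption{Each arrow points from a result to the place where it is used.}
\label{fig:outline}
\end{figure}

\section{Notation and auxiliary results}\label{sec:aux}

Graphs are finite and simple unless called multigraphs, and we follow~\cite{Di} for basic terms. An \emph{$\ell$-trail} is a sequence of vertices $v_0v_1\cdots v_\ell$ such that $v_0v_1,\ldots,v_{\ell-1}v_\ell$ are distinct edges. It is an \emph{$\ell$-path} if its vertices are distinct. The trail \emph{ends} at $v_\ell$, has $v_i$ in \emph{position} $i$, and directs each of its edges from $v_{i-1}$ to $v_i$. A \emph{packing} is a family of pairwise edge-disjoint trails. For a packing $\B$, we write $\B(v,i)$ for the number of its trails that have $v$ in position $i$.

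All results in this section are known. We include short proofs of those that are not among the four textbook results listed above.

\subsection{Colourings and flows}

The first lemma is a form of de Werra's theorem on equitable colourings~\cite{dW}.

\begin{lemma}\label{lem:colour}
Let $G$ be a graph, let $\ell\geq1$, and put $c(v)=\lfloor d_G(v)/(2\ell)\rfloor$. The edges of $G$ can be oriented and coloured with $1,\ldots,\ell$ so that, at every vertex $v$, each colour appears on $c(v)$ or $c(v)+1$ entering edges, and on $c(v)$ or $c(v)+1$ leaving edges.
\end{lemma}

\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex. The indegree and outdegree of $v$ now differ by at most one, so both lie between $\ell c(v)$ and $\ell(c(v)+1)$. Split the edges entering $v$ into $c(v)$ groups of size $\ell$ and one group of size at most $\ell$, and do the same with the edges leaving $v$. Regard each edge as joining the two groups that contain it. This gives a bipartite multigraph of maximum degree at most $\ell$, which has a proper $\ell$-edge-colouring by K\H{o}nig's theorem. Each group of size $\ell$ receives every colour once.
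\end{proof}

We use the integrality of flows in the following form.

\begin{theorem}[see {\cite[Chapter 11]{Sc}}]\label{thm:flow}
Let the arcs of a digraph carry weights in $[0,1]$, and let $Z$ be a set of its vertices. Suppose that, for each $z\in Z$, the arcs entering $z$ and the arcs leaving $z$ have the same total weight $w(z)$. Then there is a set $F$ of arcs with $d_F^-(z)=d_F^+(z)\geq\lfloor w(z)\rfloor$ for all $z\in Z$.
\end{theorem}

Indeed, identify all vertices outside $Z$ and stretch each $z\in Z$ into an arc of weight $w(z)$. The weights then form a circulation, and every circulation can be made integral by rounding each value up or down.

\subsection{High edge-connectivity}

\begin{lemma}[Thomassen~\cite{Th4}]\label{lem:bip}
Every $2k$-edge-connected graph has a $k$-edge-connected spanning bipartite subgraph.
\end{lemma}

\begin{proof}
Take a maximum cut. For any vertex set $X$, it contains at least half of the edges leaving $X$, since otherwise moving each vertex of $X$ to the other side would enlarge it.
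\end{proof}

\begin{theorem}[Nash-Williams~\cite{NW}; Tutte~\cite{Tu}]\label{thm:trees}
Every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
\end{theorem}

The next theorem is contained in~\cite{Ha15}. The proof we give is the exchange argument of Win~\cite{Wi} and of F\"urer and Raghavachari~\cite{FR}.

\begin{theorem}[Hasanvand~\cite{Ha15}]\label{thm:low}
If a graph $H$ has $m$ edge-disjoint spanning trees, then it has a spanning tree $T$ with $d_T(v)\leq\lceil d_H(v)/m\rceil+1$ for every vertex $v$.
\end{theorem}

\begin{proof}
Call a spanning forest of $H$ \emph{admissible} if it obeys these bounds, and call a vertex \emph{tight} if it attains its bound. Let $F$ be an admissible forest with as many edges as possible. Choose a minimal set $S$ of tight vertices with the following property.
\begin{itemize}
\item[$(*)$] For each $v\notin S$, the component of $F-S$ containing $v$ can be replaced by a tree on the same vertices so that the forest stays admissible and $v$ is not tight.
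\end{itemize}
Such a set exists, because the set of all tight vertices satisfies $(*)$.

Suppose that an edge $uv$ of $H$ joins two components of $F-S$. Make the replacements for both $u$ and $v$, obtaining a forest $F'$. Then $F'+uv$ obeys the degree bounds. By the choice of $F$ it contains a cycle $C$, and $C$ must meet $S$. Put $S'=S\setminus V(C)$. The vertices of $C$ and of the two replaced components lie in one component of $F-S'$. For $s\in S\cap V(C)$, deleting from $F'+uv$ an edge of $C$ at $s$ gives an admissible forest in which $s$ is not tight, and which differs from $F$ only in the tree spanning that component. Hence $S'$ satisfies $(*)$, contrary to the minimality of $S$.

So no forest in $H-S$ has more edges than $F-S$. One of the $m$ spanning trees has at most $\sum_{v\in S}d_H(v)/m$ edges that meet $S$. Counting the edges of this tree, we get
\[
 |V(H)|-1\leq |E(F-S)|+\sum_{v\in S}\big(d_F(v)-1\big)\leq |E(F)|,
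\]
where the last step holds because $F$ has at most $|S|$ edges inside $S$. Thus $F$ is a tree.
\end{proof}

\begin{lemma}[Jaeger~\cite{Ja}]\label{lem:closed}
The union of two edge-disjoint spanning trees $T$ and $T'$ contains a closed trail through all vertices.
\end{lemma}

\begin{proof}
Pair up the vertices of odd degree in $T$, and let $J$ be the symmetric difference of the paths of $T'$ that join the pairs. Then $T\cup J$ is connected and all its degrees are even, so it has an Euler tour.
\end{proof}

\section{The rotation lemma}\label{sec:rotation}

This section shows that a decomposition into trails yields a decomposition into paths, provided that every vertex is often in every inner position. Fix a graph $G$ and an integer $\ell\geq3$, and put
\[
 t=\begin{cases}\lfloor\ell/2\rfloor-1&\text{if $G$ is bipartite,}\\
 \ell-2&\text{otherwise.}\end{cases}
\]
Consider an $i$-path $Q$ ending at $v$, where $1\leq i<\ell$. It contains at most $i$ neighbours of $v$, and at most $\lceil i/2\rceil$ if $G$ is bipartite. One of them precedes $v$ on $Q$. Therefore
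\begin{equation}\label{eq:t}
 \text{at most $t$ edges outside $Q$ join $v$ to a vertex of $Q$.}
\end{equation}

\subsection{Absorbing an edge}

\begin{lemma}\label{lem:absorb}
Let $1\leq i<\ell$, and let $\PP$ be a packing of $(i+1)$-paths with $\PP(u,i)>t$ for every vertex $u$. Let $Q$ be an $i$-path ending at $v$, let $vw$ be an edge outside $Q$, and suppose that $\PP$ uses neither $vw$ nor an edge of $Q$.

Then the edges of $\PP$ and $Q$, together with $vw$, can be decomposed into $(i+1)$-paths whose last edges are the last edges of $\PP$, with the same directions, and one further edge directed into $w$.
\end{lemma}

\begin{proof}
We rearrange the edges in steps. After step $j$ they will be partitioned into a packing of $(i+1)$-paths with the same directed last edges as $\PP$, an $i$-path $Q_j$ ending at a vertex $v_j$, and the \emph{spare edge} $v_jw$. We start with $\PP$, $Q_0=Q$ and $v_0=v$. If $w$ is not on $Q_j$, we add the path $Q_jw$ to the packing and are done.

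Otherwise we perform step $j+1$. Write $Q_j=q_0\cdots q_i$ and $w=q_a$. Since $v_jw$ is an edge outside $Q_j$, we have $a\leq i-2$. Put $v_{j+1}=q_{a+1}$ and rotate $Q_j$ into
\[
 R=q_0\cdots q_a\,q_i\,q_{i-1}\cdots q_{a+1}.
\]
This $i$-path ends at $v_{j+1}$. It takes in the edge $v_jw$ and releases $v_{j+1}w$, which becomes the spare edge. More than $t$ paths of the packing have a last edge leaving $v_{j+1}$. By~\eqref{eq:t}, one of them ends at a vertex $x$ not on $R$. Write this path as $Q_{j+1}x$, and replace it in the packing by $Rx$. The last edges are unchanged, and $Q_{j+1}$ ends at $v_{j+1}$, as required.

The process stops because the vertices $v_0,v_1,\ldots$ are distinct. To see this, suppose that $v_0,\ldots,v_j$ are distinct and that step $j+1$ is performed. For $1\leq h\leq j$, step $h$ put the edge $v_{h-1}w$ into a path with $v_h$ in position $i$. Steps $h+1,\ldots,j$ replaced only paths with $v_{h+1},\ldots,v_j$ in that position, so this path is still in the packing after step $j$. At that moment $v_jw$ is the spare edge. Hence none of $v_0w,\ldots,v_jw$ lies in $Q_j$. As $v_{j+1}w$ does lie in $Q_j$, the vertex $v_{j+1}$ is new.
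\end{proof}

\subsection{From trails to paths}

\begin{lemma}[The Rotation Lemma]\label{lem:rotation}
If $G$ has a decomposition $\D$ into $\ell$-trails such that $\D(v,i)>2t$ for every vertex $v$ and every $1\leq i<\ell$, then $G$ has a $P_\ell$-decomposition.
\end{lemma}

\begin{proof}
Let $E_i$ consist of the $i$th edges of the trails of $\D$, directed as in their trails. Then $\D(v,i)$ edges of $E_i$ enter $v$ and, if $i<\ell$, equally many edges of $E_{i+1}$ leave $v$. We prove by induction on $i$ that $E_1\cup\cdots\cup E_i$ can be decomposed into $i$-paths, exactly $\D(v,i)$ of which end at each vertex $v$. These paths need not follow the directions of the edges. The case $i=1$ is immediate, and the case $i=\ell$ is the lemma.

Suppose that we have such paths for some $i<\ell$. At each vertex $v$, as long as more than $t$ edges of $E_{i+1}$ leaving $v$ are unused, take a remaining $i$-path that ends at $v$ and extend it to an $(i+1)$-path by one of these edges. This is possible by~\eqref{eq:t}. We obtain a packing $\PP$ of $(i+1)$-paths with $\PP(v,i)=\D(v,i)-t>t$ for every $v$.

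At each $v$, pair the $t$ remaining paths with the $t$ remaining edges. Absorb these pairs into $\PP$ one at a time by Lemma~\ref{lem:absorb}. The numbers $\PP(u,i)$ never decrease, so that lemma continues to apply. In the end, each edge of $E_{i+1}$ entering a vertex $w$ accounts for exactly one path ending at $w$. This completes the induction.
\end{proof}

\section{Decomposition into trails}\label{sec:trails}

We now construct the decomposition that the Rotation Lemma requires. A packing supplies the lower bounds on the positions, and five spanning trees allow us to complete it.

\subsection{An initial packing}

\begin{lemma}\label{lem:packing}
Let $\ell\geq3$. Every graph $G$ of minimum degree at least $4\ell(\ell-1)$ has a packing $\B$ of $\ell$-trails such that $\B(v,i)\geq\lfloor d_G(v)/(4\ell)\rfloor$ for every vertex $v$ and every $1\leq i<\ell$.
\end{lemma}

\begin{proof}
Orient and colour $G$ as in Lemma~\ref{lem:colour}, and note that $c(v)\geq2\ell-2$. Form a digraph with nodes $(v,i)$, for $v\in V(G)$ and $0\leq i\leq\ell$, by turning each edge of colour $i$ directed from $u$ to $v$ into an arc from $(u,i-1)$ to $(v,i)$. Call $(v,i)$ \emph{inner} if $0<i<\ell$. The indegree and outdegree of such a node are $c(v)$ or $c(v)+1$. A \emph{route} is a directed path with $\ell$ arcs. Arc-disjoint routes correspond to edge-disjoint $\ell$-trails of $G$.

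Give each route the weight $\prod 1/(c(v)+1)$, the product being over its $\ell-1$ inner nodes $(v,i)$. Give each arc the total weight of the routes that contain it. Then the weights entering and leaving any inner node are equal. To estimate the weight of an arc, extend it to a route one arc at a time, forwards and backwards. At an inner node $(v,i)$ there are $c(v)$ or $c(v)+1$ ways to continue, and each carries the factor $1/(c(v)+1)$. Hence the weight of the arc is at most $1$ and at least
\[
 \Big(1-\frac1{2\ell-1}\Big)^{\ell-1}\geq1-\frac{\ell-1}{2\ell-1}>\frac12 .
\]
So the total weight entering an inner node $(v,i)$ is at least $c(v)/2$. By Theorem~\ref{thm:flow}, some set of arcs enters and leaves each inner node $(v,i)$ equally often, and at least $\lfloor c(v)/2\rfloor=\lfloor d_G(v)/(4\ell)\rfloor$ times. This set splits into routes, which give $\B$.
\end{proof}

\subsection{Completing the packing}

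In an $\ell$-trail $v_0\cdots v_\ell$, we say that the end edge $v_0v_1$ is \emph{attached} at $v_1$, and that the end edge $v_{\ell-1}v_\ell$ is \emph{attached} at $v_{\ell-1}$. In a packing, an end edge attached at $v$ can be replaced by any unused edge incident with $v$. The result is again a packing of $\ell$-trails, and the positions $1,\ldots,\ell-1$ are unaffected.

\begin{lemma}\label{lem:complete}
Let $\ell\geq3$ and let $G$ be a graph whose size is divisible by $\ell$. Let $T_1,\ldots,T_5$ be edge-disjoint spanning trees of $G$ whose union is bipartite, and let $\B$ be a packing of $\ell$-trails that uses none of their edges. Suppose that every vertex $v$ satisfies
\[
 \B(v,1)+\B(v,\ell-1)\geq
 \Big\lfloor\tfrac12\max\{d_{T_1\cup T_2}(v),\,d_{T_3\cup T_4}(v)\}\Big\rfloor .
\]
Then $G$ has a decomposition $\D$ into $\ell$-trails with $\D(v,i)\geq\B(v,i)$ for every vertex $v$ and every $1\leq i<\ell$.
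\end{lemma}

\begin{proof}
Let $A$ and $B$ be the vertex classes of the union of the trees. By Lemma~\ref{lem:closed}, $T_1\cup T_2$ contains a spanning closed trail
\[
 W=b_0a_1b_1a_2\cdots a_sb_s,\qquad b_s=b_0,\quad a_j\in A,\quad b_j\in B.
\]
A vertex $a$ occurs at most $\lfloor d_{T_1\cup T_2}(a)/2\rfloor$ times among $a_1,\ldots,a_s$. So we can assign distinct end edges of $\B$ to the indices $1,\ldots,s$, the one assigned to $j$ being attached at $a_j$. Replace that end edge by $a_jb_{j-1}$. Do the same with a spanning closed trail $W'$ in $T_3\cup T_4$, with the roles of $A$ and $B$ exchanged. The end edges replaced for $W'$ are attached in $B$, so they differ from those replaced for $W$.

Let $L$ be the spanning subgraph formed by the edges that the current packing does not use. For $j=1,\ldots,s$ in turn, if $b_{j-1}$ has odd degree in $L$, replace the end edge $a_jb_{j-1}$ by $a_jb_j$ and update $L$. This changes the parity of the degree in $L$ at $b_{j-1}$ and $b_j$, and nowhere else. By induction, after step $j$ every vertex of $\{b_0,\ldots,b_j\}\setminus\{b_j\}$ has even degree in $L$. So in the end at most one vertex of $B$ has odd degree. The same procedure along $W'$ leaves at most one vertex of odd degree in $A$, and changes no degree in $B$.

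Now $L$ contains $T_5$ and has at most two vertices of odd degree, so a single trail traverses all its edges. Its length is divisible by $\ell$. Cut it into $\ell$-trails and add them to the packing to obtain $\D$.
\end{proof}

\section{Decomposition of highly edge-connected graphs into paths}\label{sec:main}

It remains to choose the five trees so that they take few edges at each vertex.

\begin{theorem}\label{thm:main}
Let $\ell\geq3$ and let $G$ be a graph whose size is divisible by $\ell$. Then $G$ has a $P_\ell$-decomposition in each of the following cases.
\begin{itemize}
\item[(i)] $G$ is bipartite, is $20\ell$-edge-connected, and has minimum degree at least $4\ell^2$.
\item[(ii)] $G$ is $40\ell$-edge-connected and has minimum degree at least $8\ell^2$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $G$ has a $20\ell$-edge-connected spanning bipartite subgraph: $G$ itself in (i), and the one given by Lemma~\ref{lem:bip} in (ii). By Theorem~\ref{thm:trees}, this subgraph has $10\ell$ edge-disjoint spanning trees. Divide them into five groups of $2\ell$ trees, with unions $H_1,\ldots,H_5$. By Theorem~\ref{thm:low}, each $H_j$ has a spanning tree $T_j$ with $d_{T_j}(v)<d_{H_j}(v)/(2\ell)+2$ for all $v$. Let $G'$ arise from $G$ by deleting the edges of $T_1,\ldots,T_5$.

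Fix a vertex $v$ and write $d=d_G(v)$. Since $d\geq20\ell$, the five trees have fewer than $d/(2\ell)+10\leq d/\ell$ edges at $v$. Hence
\begin{equation}\label{eq:deg}
 d_{G'}(v)>\Big(1-\frac1\ell\Big)d\geq\frac{2d}{3}\geq\frac d2+3\ell .
\end{equation}
Each $H_j$ has at least $2\ell$ edges at $v$, so any two of them have at most $d-6\ell$ edges there. Thus, for distinct $j$ and $k$,
\begin{equation}\label{eq:two}
 d_{T_j\cup T_k}(v)<\frac{d-6\ell}{2\ell}+4=\frac d{2\ell}+1 .
\end{equation}

Put $x(v)=\lfloor d_{G'}(v)/(4\ell)\rfloor$. The first inequality in~\eqref{eq:deg} gives $x(v)\geq\ell-1$ in case (i) and $x(v)\geq2\ell-2$ in case (ii). In both cases $x(v)>2t$, with $t$ as in Section~\ref{sec:rotation}, and $G'$ has minimum degree at least $4\ell(\ell-1)$. By Lemma~\ref{lem:packing}, $G'$ has a packing $\B$ of $\ell$-trails with $\B(v,i)\geq x(v)$ for all $v$ and all $1\leq i<\ell$. By~\eqref{eq:deg} and~\eqref{eq:two},
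\[
 2x(v)>\frac{d_{G'}(v)}{2\ell}-2>\frac d{4\ell}-\frac12>\frac12\,d_{T_j\cup T_k}(v)-1 ,
\]
and so the integer $2x(v)$ is at least $\lfloor d_{T_j\cup T_k}(v)/2\rfloor$. Lemma~\ref{lem:complete} therefore gives a decomposition $\D$ of $G$ into $\ell$-trails with $\D(v,i)\geq x(v)>2t$ for all $v$ and all $1\leq i<\ell$. The Rotation Lemma turns it into a $P_\ell$-decomposition.
\end{proof}

\begin{corollary}
Conjectures~\ref{conj:general} and~\ref{conj:bip} hold for all paths. For every $\ell\geq1$, one may take $k'_{P_\ell}=\max\{20\ell,4\ell^2\}$ and $k_{P_\ell}=\max\{40\ell,8\ell^2\}$. For $\ell\leq2$, one may take both to be $1$.
\end{corollary}

\begin{proof}
For $\ell\geq3$ this follows from Theorem~\ref{thm:main}, as the minimum degree is at least the edge-connectivity. The case $\ell=1$ is trivial. The case $\ell=2$ is classical. Orient a connected graph of even size arbitrarily, and pair up the vertices of odd outdegree. For each pair in turn, reverse the edges of a path joining its two vertices. All outdegrees become even, and pairing the edges that leave each vertex gives a $P_2$-decomposition.
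\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} does not recover the constant edge-connectivity of~\cite{BHLT,KT}. We need edge-connectivity linear in $\ell$ because the five trees may take only about a $1/\ell$ fraction of the edges at each vertex.

The quadratic minimum degree is forced by the hypothesis of the Rotation Lemma, which places each vertex in each of $\ell-1$ positions more than $2t$ times. For odd $\ell\geq3$, the complete graph $K_\ell$ shows that $k_{P_\ell}\geq\ell$. We do not know whether $k_{P_\ell}$ is linear in $\ell$.

\end{document}
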